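# A short proof of the Jang–Makino theorem on the spectrum of a barotropic star

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang and Makino showed that the linearized Euler–Poisson operator of a spherical barotropic star has an infinite-dimensional kernel, that the rest of its spectrum is discrete, and that it has compact resolvent on irrotational fields. We derive all of this from one estimate along rays, which uses only hydrostatic balance and the Cauchy–Schwarz inequality. No weighted embedding theorem, second-derivative estimate or spherical harmonic is needed. The proof also gives a complete system of eigenfunctions in $L^2(\rho\,dx)$. This answers a 2025 question of Makino for isentropic stars.

## 1. The theorem and its history

### Setting

Let $\rho(r)$ be the density of an equilibrium occupying the ball $B=B_R\subset\mathbb R^3$. Let $P(\rho)$ be the pressure and $u=\int_0^\rho dP/\rho$ the enthalpy, and put
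$$w=\frac{d\rho}{du}=\frac{\rho}{P'(\rho)}.$$
We use only the following facts.

**(H)** The radial functions $\rho,w$ are smooth and positive in $B$, $w$ is bounded, and $\rho\to0$ as $r\to R$. Moreover $\rho'=wu'$, where $u'$ is continuous on $[0,R]$ and negative on $(0,R]$.

The condition on $u'$ comes from hydrostatic balance, since $-u'$ is the gravitational acceleration. Assumptions (A) and (S) of Jang and Makino [JM] imply (H), because there $w\asymp\rho^{2-\gamma}$ with $1<\gamma<2$. Hypothesis (H) also allows $\gamma=2$ and requires no power law.

For a weight $m$, write $(f,h)_m=\int_B f\cdot\bar h\,m\,dx$, with norm $\|\cdot\|_m$ and space $L^2(m)$. Derivatives are distributional in $B$. Test functions and test fields are smooth and compactly supported in $B$. Put $\kappa=4\pi\mathsf G$, where $\mathsf G$ is the gravitational constant, and
$$D\xi=\operatorname{div}(\rho\xi),\qquad Kg(x)=\int_B\frac{g(y)\,dy}{4\pi|x-y|},\qquad Mg=\nabla\Big(-\frac gw+\kappa Kg\Big).$$
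The linearized equation for the displacement is $\xi_{tt}+MD\xi=0$.

We use the Hilbert spaces
$$\mathfrak H=L^2(\rho)^3,\qquad \mathfrak G=\Big\{g\in L^2(1/w):\int_B g=0\Big\},$$
$$\mathfrak F=\{\xi\in\mathfrak H:D\xi\in\mathfrak G\},\qquad E=\{U\in L^2(w):\nabla U\in\mathfrak H\},$$
the last two with their graph norms. We also put
$$\mathfrak H^{\rm sol}=\{\xi\in\mathfrak H:D\xi=0\},\qquad \mathfrak H^{\rm irr}=\mathfrak H\cap\nabla H^1_{\rm loc}(B),\qquad \mathfrak F^{\rm irr}=\mathfrak F\cap\mathfrak H^{\rm irr}.$$
Lemma 1 will show that $\mathfrak H^{\rm irr}=\nabla E$, which is the definition in [JM].

Four operators occur in [JM]:

- $L$ is the Friedrichs extension in $\mathfrak H$ of $MD$ on test fields.
- $L^{\rm irr}$ is the Friedrichs extension in $\mathfrak H^{\rm irr}$ of $MD$ on gradients of test functions.
- $N=DM$ acts in $\mathfrak G$, with domain $\{g\in\mathfrak G:Mg\in\mathfrak F\}$. Section 4 checks that this is the domain used in [JM].
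- $L_{\mathfrak F}=MD$ acts in $\mathfrak F$, with domain $\{\xi\in\mathfrak F:D\xi\in\operatorname{dom}N\}$.

A spectrum is of *Sturm–Liouville type* if it consists of eigenvalues of finite multiplicity tending to $+\infty$.

**Theorem.** Assume (H). There are an orthonormal basis $(e_n)$ of $\mathfrak H^{\rm irr}$ and numbers $-\kappa\rho(0)\le\lambda_1\le\lambda_2\le\cdots\to+\infty$ such that the following hold.

**(a)** $L$ is self-adjoint, with domain $\{\xi\in\mathfrak F:MD\xi\in\mathfrak H\}$. We have $\mathfrak H=\mathfrak H^{\rm sol}\oplus\mathfrak H^{\rm irr}$. The operator $L$ vanishes on the infinite-dimensional space $\mathfrak H^{\rm sol}$, and $Le_n=\lambda_ne_n$. Thus $\sigma(L)=\{0\}\cup\{\lambda_n\}$ is not of Sturm–Liouville type, but each of its nonzero points is an eigenvalue of finite multiplicity.

**(b)** $L^{\rm irr}$ is self-adjoint, bounded below and has compact resolvent, so its spectrum is of Sturm–Liouville type. The same holds for the part of $L$ in $\mathfrak H^{\rm irr}$.

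**(c)** $L_{\mathfrak F}$ and $N$ are self-adjoint and bounded below for equivalent inner products on $\mathfrak F$ and $\mathfrak G$. The spectrum $\sigma(N)=\{\lambda_n\}$ is of Sturm–Liouville type. The operator $L_{\mathfrak F}$ has the same eigenspaces as $L$, and
$$\sigma(L_{\mathfrak F})=\sigma(L)=\sigma(N)\cup\{0\}.$$

This covers the main result of [JM], namely Theorems 3 and 7, together with Theorems 1 and 2. We use the numbering of the arXiv version. The further results there on individual spherical harmonics, eigenvalue comparison and the kernel of $L^{\rm irr}$ are not treated here.

Part (c) contains one necessary correction. In [JM], $N$ and $L_{\mathfrak F}$ are said to be self-adjoint for the original inner products. Section 4 shows that they are not symmetric for those products. Passing to equivalent products changes neither spectra nor multiplicities.

### Previous work

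For radial perturbations, discreteness is due to Beyer [B] and S.-S. Lin [L].

The proof in [JM] has two branches. The first treats $N$ by the weighted embedding theorems of Kufner and of Gurka and Opic [GO], and then constructs the resolvent of $L_{\mathfrak F}$. The second treats $L^{\rm irr}$. It uses a weighted $H^2$ estimate for the degenerate equation $\operatorname{div}(\rho\nabla U)=f$, an approximation argument, and further theorems from [GO] (see [JM, Lemmas 2–4 and Propositions 11–12]).

Lin and Zeng [LZ, Theorem 1.2] obtain the corresponding spectral picture, and much more about stability, for the first-order system. They assume $P\in C^1$ and $P'(\rho)\sim C\rho^{\gamma-1}$ at vacuum, with $6/5<\gamma<2$. They use their general theory of separable Hamiltonian systems, treat radial and non-radial perturbations separately, and reduce discreteness to a compact embedding.

Makino [M1] extends the result in the graph-norm space to rotating backgrounds. In [M2, Section 1, Question 1] he asks whether the spectrum of $L$ in $\mathfrak H$ itself consists of eigenvalues. The discussion there leaves this open even for isentropic stars.

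### What is new

The contribution is the proof. We show directly that $D$ has a compact right inverse, and this one fact gives the spectra of all four operators. It replaces both branches of [JM] and needs none of the Hamiltonian theory of [LZ]. The proof also identifies the domain of $L$. It extends to nonspherical stars and settles the isentropic case of Makino's question (Section 5).

Several ingredients are known. The weighted Helmholtz splitting appears in [JM, LZ], the factorized form of the operator in [LZ], and the bound on the gravitational term in [JM, Proposition 2]. The double integral in Lemma 1 is familiar from Feller's boundary classification [F]. Obtaining compactness for vector fields from compactness for their potentials is a standard idea for Maxwell's equations; compare [P].

Besides elementary Hilbert space and Sobolev space facts, we use two textbook results.

1. The unweighted Poincaré inequality and Rellich theorem on a ball.
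2. The representation theorem for forms [K, Chapter VI, §2]. A densely defined, closed, semibounded symmetric form $q$ defines a self-adjoint operator $T$: for $\xi\in\operatorname{dom}q$, the equation $T\xi=f$ means that $q(\xi,\eta)=(f,\eta)$ for all $\eta$ in a form-dense subspace. A Friedrichs extension is the operator of the closure of the initial form. If $\operatorname{dom}q$ embeds compactly, then $T$ has compact resolvent and an orthonormal eigenbasis with eigenvalues tending to $+\infty$ [RS, Theorem XIII.64].

## 2. The divergence has a compact right inverse

For $\xi\in\mathfrak H^{\rm irr}$, let $J\xi$ be the potential of $\xi$ with mean zero on $B_{R/2}$.

**Lemma 1.** $\mathfrak H^{\rm irr}$ is closed in $\mathfrak H$, and $J:\mathfrak H^{\rm irr}\to L^2(w)$ is compact. In particular $\mathfrak H^{\rm irr}=\nabla E$.

*Proof.* Let $R/2\le a<R$. Since $\rho$ is bounded below on $B_a$, Poincaré's inequality shows that $J$ is bounded into $H^1(B_a)$. So if $\xi_n\in\mathfrak H^{\rm irr}$ converge in $\mathfrak H$, their potentials converge in $H^1_{\rm loc}(B)$. Hence $\mathfrak H^{\rm irr}$ is closed. By Rellich's theorem, $J$ is compact into each $L^2(B_a)$.

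It remains to control the outer shell. Put $c=\min_{[R/2,R]}|u'|>0$. Then $w\le-\rho'/c$ on $[R/2,R)$, so
$$\int_s^Rw(r)\,dr\le\frac{\rho(s)}c\qquad(R/2\le s<R).\tag{1}$$
Let $f\in H^1_{\rm loc}(B)$ vanish on $B_a$. Along almost every ray, Cauchy–Schwarz gives
$$|f(r)|^2\le\int_a^r\frac{ds}{\rho(s)}\cdot\int_a^R\rho\,|\partial_sf|^2\,ds\qquad(a<r<R).$$
By Fubini's theorem and (1),
$$\int_a^Rw(r)\int_a^r\frac{ds}{\rho(s)}\,dr=\int_a^R\frac1{\rho(s)}\int_s^Rw(r)\,dr\,ds\le\frac{R-a}c.$$
Combine these and integrate over the rays. The Jacobian $r^2$ varies by a factor of at most $4$ on the shell, so
$$\|f\|_w\le\varepsilon_a\|\nabla f\|_\rho,\qquad \varepsilon_a=2\sqrt{(R-a)/c}.\tag{2}$$

Choose a test function $0\le\chi\le1$ equal to $1$ on $B_a$. Write $J\xi=\chi J\xi+(1-\chi)J\xi$ and apply (2) to the second term. This gives
$$\|J\xi\|_w\le\varepsilon_a\|\xi\|_\rho+C_a\|J\xi\|_{L^2(\operatorname{supp}\chi)}.$$
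Thus $J$ is bounded into $L^2(w)$. If $\xi_n\to0$ weakly, the last term tends to zero by interior compactness. Hence $\limsup\|J\xi_n\|_w\le\varepsilon_a\sup\|\xi_n\|_\rho$. Let $a\to R$. ∎

The next lemma says that integration by parts produces no boundary term.

**Lemma 2.**

(i) Test functions are dense in $E$.

(ii) If $\xi\in\mathfrak H$, $D\xi\in L^2(1/w)$ and $U\in E$, then $(\xi,\nabla U)_\rho=-\int_B(D\xi)\,\bar U$.

(iii) Test fields are dense in $\mathfrak F$.

*Proof.* (i) By truncating real and imaginary parts, it suffices to approximate a bounded $U\in E$. Take cutoffs $0\le\chi_\delta\le1$ in $C_c^\infty(B)$, equal to $1$ on $B_{R-\delta}$, with $|\nabla\chi_\delta|\le C/\delta$. Since $\rho'$ is bounded, $\rho\le C\delta$ on $B\setminus B_{R-\delta}$, a set of volume $O(\delta)$. So $\|U\nabla\chi_\delta\|_\rho$ stays bounded as $\delta\to0$.

Thus $\chi_\delta U$ is bounded in $E$ and tends to $U$ in $L^2(w)$, hence weakly in $E$. By mollification, each $\chi_\delta U$ lies in the closure of the test functions. A closed subspace is weakly closed, so $U$ lies there too.

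(ii) For a test function $U$ this is the definition of $D\xi$. Now use (i).

(iii) Let $\xi\in\mathfrak F$ be orthogonal in $\mathfrak F$ to all test fields, and put $U=D\xi/w\in L^2(w)$. Orthogonality says exactly that $\nabla U=\xi$. Then $U\in E$, and (ii) gives $\|\xi\|_\rho^2=-\|D\xi\|_{1/w}^2$. So $\xi=0$. ∎

**Lemma 3.** We have the orthogonal decomposition $\mathfrak H=\mathfrak H^{\rm sol}\oplus\mathfrak H^{\rm irr}$. The map $D:\mathfrak F^{\rm irr}\to\mathfrak G$ is an isomorphism, with inverse
$$Sg=-J^*(g/w).$$
The embedding $\mathfrak F^{\rm irr}\hookrightarrow\mathfrak H$ is compact.

*Proof.* By definition, $\mathfrak H^{\rm sol}$ is the orthogonal complement of $\nabla C_c^\infty(B)$. The latter space is dense in $\mathfrak H^{\rm irr}=\nabla E$ by Lemma 2(i). This gives the decomposition and shows that $D$ is injective on $\mathfrak F^{\rm irr}$.

The map $g\mapsto g/w$ is an isometry from $\mathfrak G$ into $L^2(w)$, so $S:\mathfrak G\to\mathfrak H^{\rm irr}$ is compact by Lemma 1. For a test function $\varphi$, the difference $J\nabla\varphi-\varphi$ is constant. Since $\int g=0$,
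$$(Sg,\nabla\varphi)_\rho=-\int_Bg\,\overline{J\nabla\varphi}=-\int_Bg\,\bar\varphi.$$
Hence $DSg=g$, and $S$ is a bounded inverse of $D:\mathfrak F^{\rm irr}\to\mathfrak G$. The embedding $\mathfrak F^{\rm irr}\hookrightarrow\mathfrak H$ equals $SD$, so it is compact. ∎

## 3. Proof of the theorem

**Step 1: gravity is a bounded operator.** Let $\Pi$ be the orthogonal projection of $L^2(\mathbb R^3)^3$ with Fourier multiplier $kk^T/|k|^2$. Extend $\rho\xi$ by zero and put $V\xi=\kappa\,\Pi(\rho\xi)|_B$. Then
$$(V\xi,\eta)_\rho=\kappa\,(\Pi(\rho\xi),\rho\eta)_{L^2(\mathbb R^3)}.$$
So $V$ is bounded and self-adjoint on $\mathfrak H$, with $0\le V\le\kappa\rho(0)$.

For test fields, the Fourier transform gives
$$\kappa\nabla KD\xi=-V\xi.\tag{3}$$
The operator $\nabla K$ is bounded on $L^2(B)$ by Young's inequality, since its kernel is $O(|x-y|^{-2})$. Also $\mathfrak G\subset L^2(B)$ continuously, since $w$ is bounded. Both sides of (3) are therefore continuous from $\mathfrak F$ to $\mathfrak H$. By Lemma 2(iii), (3) holds on all of $\mathfrak F$.

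**Step 2: the form of $L$.** Put $b=1+\kappa\rho(0)$. On $\mathfrak F$ define
$$q(\xi,\eta)=(D\xi,D\eta)_{1/w}-(V\xi,\eta)_\rho,\qquad \langle\xi,\eta\rangle=q(\xi,\eta)+b(\xi,\eta)_\rho.$$
Step 1 gives $q(\xi,\xi)\ge-\kappa\rho(0)\|\xi\|_\rho^2$ and
$$\|\xi\|_{\mathfrak F}^2\le\langle\xi,\xi\rangle\le b\|\xi\|_{\mathfrak F}^2.\tag{4}$$
So $q$ is closed, and test fields are form-dense by Lemma 2(iii).

Let $\xi\in\mathfrak F$ and let $\eta$ be a test field. By (3), $q(\xi,\eta)$ is the distribution $MD\xi$ applied to $\rho\bar\eta$. Hence the operator of $q$ is the Friedrichs extension $L$, and it acts as $MD$ on the domain $\{\xi\in\mathfrak F:MD\xi\in\mathfrak H\}$.

**Step 3: parts (a) and (b).** If $\xi\in\mathfrak H^{\rm sol}$, then $\xi\in\mathfrak F$ and $V\xi=0$ by (3), so $q(\xi,\cdot)=0$. By Lemma 3,
$$\mathfrak F=\mathfrak H^{\rm sol}\oplus\mathfrak F^{\rm irr},\qquad L=0\oplus L_1,\tag{5}$$
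where $L_1$ is the operator in $\mathfrak H^{\rm irr}$ of the form $q$ restricted to $\mathfrak F^{\rm irr}$. This form domain embeds compactly, again by Lemma 3. So $L_1$ has compact resolvent, and we take $e_n,\lambda_n$ to be its eigenvectors and eigenvalues.

The space $\mathfrak H^{\rm sol}$ contains $\rho^{-1}\operatorname{curl}A$ for every test field $A$, so it is infinite-dimensional. This proves (a).

The operator $MD$ on $\nabla C_c^\infty(B)$ is a densely defined restriction of $L_1$, so it is symmetric and bounded below. By (4), the form domain of its Friedrichs extension $L^{\rm irr}$ is a closed subspace of $\mathfrak F^{\rm irr}$. It too embeds compactly. This proves (b).

**Step 4: part (c).** Give $\mathfrak F$ the equivalent inner product $\langle\cdot,\cdot\rangle$. By Step 2, $L_{\mathfrak F}$ is the restriction of $L$ to $\{\xi\in\operatorname{dom}L:L\xi\in\mathfrak F\}$. So $L_{\mathfrak F}+b$ is the inverse of $T=(L+b)^{-1}|_{\mathfrak F}$. The identity
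$$\langle T\xi,\eta\rangle=(\xi,\eta)_\rho\qquad(\xi,\eta\in\mathfrak F)$$
shows that $T$ is bounded, self-adjoint, positive and injective on $\mathfrak F$. Hence $L_{\mathfrak F}$ is self-adjoint and bounded below.

If $Le=\lambda e$, then $e\in\operatorname{dom}L_{\mathfrak F}$ and $\langle e,\eta\rangle=(\lambda+b)(e,\eta)_\rho$, with $\lambda+b\ge1$. So $L$ and $L_{\mathfrak F}$ have the same eigenspaces, and an orthonormal eigenbasis of $L$ is a complete orthogonal system in $\mathfrak F$. Thus $\sigma(L_{\mathfrak F})=\sigma(L)$.

Finally, give $\mathfrak G$ the equivalent inner product $\langle Sg,Sh\rangle$, so that $S:\mathfrak G\to\mathfrak F^{\rm irr}$ is unitary. Since $DSg=g$, we have $g\in\operatorname{dom}N$ if and only if $Sg\in\operatorname{dom}L_{\mathfrak F}$, and then $Ng=DL_{\mathfrak F}Sg$. By (5), $N$ is unitarily equivalent to the part of $L_{\mathfrak F}$ in the reducing subspace $\mathfrak F^{\rm irr}$. It is therefore self-adjoint, with orthogonal eigenbasis $(De_n)$ and eigenvalues $\lambda_n$. This proves (c). ∎

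## 4. Comparison with the formulation of Jang and Makino

This section is not needed for the proof above. It checks that our $N$ is the operator of [JM], and that the change of inner product in (c) is necessary.

**The domain of $N$.** On test functions in $\mathfrak G$, write $N=N_0+N_1$, where
$$N_0g=-D\nabla(g/w),\qquad N_1g=\kappa D\nabla Kg=\kappa\,(w\nabla u\cdot\nabla Kg-\rho g).$$
Since $w$ and $\nabla u$ are bounded, the last expression defines a bounded operator on $L^2(1/w)$. Its values have integral zero, by Lemma 2(ii) with $U=1$. Hence $\nabla Kg\in\mathfrak F$ for every $g\in\mathfrak G$, and
$$\operatorname{dom}N=\{g\in\mathfrak G:\nabla(g/w)\in\mathfrak F\}.\tag{6}$$

The operator of [JM] is obtained by closing the form of $N_0+N_1$. It is thus the Friedrichs extension of $N_0$ plus the bounded operator $N_1$. The form of $N_0$ is $(\nabla(g/w),\nabla(h/w))_\rho$. By Lemma 2(i), its closure has domain $\mathfrak G\cap wE$. (To give the approximating test functions integral zero, subtract multiples of a fixed test function.)

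So the Friedrichs extension sends $g\in\mathfrak G\cap wE$ to $f\in\mathfrak G$ exactly when
$$(\nabla(g/w),\nabla U)_\rho=\int_Bf\,\bar U$$
for all $U\in E$ with $\int wU=0$. Both sides vanish for constant $U$, so this restriction on $U$ can be dropped. By Lemma 2(i), the identity then means $-D\nabla(g/w)=f$. The domain is therefore (6).

**Failure of symmetry for the original products.** Take a real $m\in C_c^\infty(0,R)$, $m\ne0$, and put
$$m_1=m,\qquad m_2=rm,\qquad g_j=m_j'/r^2.$$
The $g_j$ are radial test functions in $\mathfrak G$, and $(Kg_j)'=-m_j/r^2$. Both $N_0$ and multiplication by $\rho$ are symmetric on such functions. Hence
$$\begin{aligned}(Ng_1,g_2)_{1/w}-(g_1,Ng_2)_{1/w}&=-4\pi\kappa\int_0^R\frac{u'}{r^2}\,(m_1m_2'-m_1'm_2)\,dr\\&=-4\pi\kappa\int_0^R\frac{u'm^2}{r^2}\,dr>0.\end{aligned}$$
So $N$ is not symmetric for $(\cdot,\cdot)_{1/w}$. Since $L$ is symmetric in $\mathfrak H$, the fields $Sg_1,Sg_2$ give the same nonzero difference for $L_{\mathfrak F}$ in the graph inner product of $\mathfrak F$.

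## 5. Nonspherical stars

**Corollary.** Let $\Omega\subset\mathbb R^3$ be a bounded connected $C^2$ domain. Let $\rho,w$ be smooth and positive in $\Omega$, with $w$ bounded and $\rho\to0$ at $\partial\Omega$. Suppose that $\nabla\rho=w\nabla u$, where $u\in C^1(\overline\Omega)$ has negative outer normal derivative on $\partial\Omega$. Then the Theorem holds with $\Omega$ in place of $B$ and $\sup\rho$ in place of $\rho(0)$.

*Proof.* Only Lemmas 1 and 2(i) used the geometry. Near $\partial\Omega$, write $x=y-t\nu(y)$, where $y\in\partial\Omega$, $\nu$ is the outer unit normal and $0<t<t_0$. For small $t_0$, the volume element lies between $\frac12\,dS\,dt$ and $2\,dS\,dt$, and $\partial_tu\ge c>0$. Hence $\int_0^tw\,dt'\le\rho/c$ along each normal, which is (1).

Integrating along normals instead of rays gives (2) for functions that vanish outside the layer $t<\delta$, with $\delta<t_0$ in place of $R-a$. In the rest of Lemma 1, normalize $J\xi$ on a fixed interior ball. Apply the Poincaré and Rellich theorems on smooth connected subdomains exhausting $\Omega$.

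In Lemma 2(i), cut off in the layer $t<\delta$. This layer has volume $O(\delta)$, and $\rho\le C\delta$ on it. Everything else is unchanged. ∎

The isentropic backgrounds of [M2], including the rotating ones, satisfy these hypotheses. There $u$ and $w$ are positive constant multiples of $\rho^{\gamma-1}$ and $\rho^{2-\gamma}$, with $1<\gamma<2$, and the sign of $\partial_\nu u$ is the assumed physical vacuum condition. So for these backgrounds the spectrum of $L$ in $L^2(\rho\,dx)^3$ consists of eigenvalues, and the eigenfunctions are complete. This answers [M2, Question 1] affirmatively in the isentropic case. As in that question, $L$ does not include the Coriolis term. We make no claim about non-isentropic backgrounds.
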